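\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\hB}{\widehat{B}}

\title[Series-parallel posets and $P$-partitions]
{The $(P,\omega)$-partition generating function does not detect series-parallel posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study labeled posets that have the same $(P,\omega)$-partition generating function as a rooted tree.
First, we show that such a poset need not be series-parallel, which answers a question of Liu and Weselcouch in the negative.
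For every even $n \ge 6$, there is an $n$-element example that becomes prime once a single element is deleted.
Second, we give a bijection that sorts two isomorphic branches of a labeled poset.
It places an equality observed by McNamara and Ward in an infinite family.
Finally, we construct $2^k$ pairwise nonisomorphic connected labeled posets with $8k$ elements and a common generating function, exactly one of which is series-parallel.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite poset and $\omega$ a labeling of $P$.
The theory of $(P,\omega)$-partitions, due to Stanley~\cite{St}, deals with order-preserving maps from $P$ to the positive integers that increase strictly along the edges prescribed by $\omega$.
Gessel~\cite{Ge} studied their generating function $K_{(P,\omega)}$, which is quasisymmetric.
Skew Schur functions and fundamental quasisymmetric functions are both of this form.

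A basic problem is to decide how much of $(P,\omega)$ can be read off from $K_{(P,\omega)}$.
Equalities among ribbon Schur functions were classified by Billera, Thomas, and van Willigenburg~\cite{BTW}, and equalities among general skew Schur functions were investigated in~\cite{MvW, RSW}.
The study of arbitrary labeled posets was initiated by McNamara and Ward~\cite{MW}, who gave necessary conditions and separate sufficient conditions for equality.

For naturally labeled posets, there are strong reconstruction theorems.
Hasebe and Tsujie~\cite{HT} proved that the generating function distinguishes rooted trees, and asked about series-parallel posets.
Liu and Weselcouch~\cite[Section 5]{LW} proved that a naturally labeled series-parallel poset is determined by its generating function.
Certain trees with both strict and weak edges were later treated by Aval, Djenabou, and McNamara~\cite{ADM}.

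For arbitrary labelings, two nonisomorphic series-parallel posets can have the same generating function~\cite[Example 5.3]{LW}.
Liu and Weselcouch therefore asked whether the property of being series-parallel is still determined~\cite[Question 5.4]{LW}:
\begin{quote}
If $P$ is series-parallel and $K_{(P,\omega_1)} = K_{(Q,\omega_2)}$, must $Q$ be series-parallel?
\end{quote}
We are not aware of an answer in the literature, and this question is the subject of the present paper.

Our first objective is to show that the answer is negative.
We attach a copy of one rooted labeled poset to every element of another.
On Hasse diagrams, this is the rooted product of Godsil and McKay~\cite{GM}.
Like the composition of ribbons in~\cite{BTW}, it acts on generating functions by an algebra homomorphism, and so it preserves equalities (Lemma~\ref{lem: substitution}).
However, it produces a series-parallel poset only when it is applied to a rooted forest (Lemma~\ref{lem: criterion}).
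This yields a counterexample with six elements.
It also shows that a rooted tree can share its generating function with a poset that is prime apart from one element (Theorem~\ref{thm: main}).

Our second objective is to produce more equalities to which the rooted product can be applied.
We consider an element carrying two isomorphic branches, one attached weakly and the other strictly.
Sorting the two branches by the values at their roots gives a weight-preserving bijection onto the partitions of a different labeled poset (Theorem~\ref{thm: sorting}).
The two smallest cases are the rotation equality for $s_{(2,1)}$ and the five-element equality displayed in the introduction of~\cite{MW}.
Combining the two constructions, we obtain rooted trees whose generating function is shared by exponentially many posets that are not series-parallel (Corollary~\ref{cor: exponential}).

All of our arguments are elementary.
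They do not settle the related question of McNamara and Ward whether the generating function of every connected labeled poset is irreducible.

The paper proceeds as follows.
Section~\ref{sec: prelim} fixes the notation for labeled posets and series-parallel posets.
Section~\ref{sec: rooted} introduces the rooted product and answers the question of Liu and Weselcouch.
Section~\ref{sec: sorting} contains the sorting bijection and its consequences.

\section{Preliminaries}\label{sec: prelim}

All posets are finite. We write $p \lessdot q$ when $q$ covers $p$, and we call such a pair an \emph{edge}.

\subsection{Labeled posets and their partitions}

A \emph{labeling} of an $n$-element poset $P$ is a bijection $\omega: P \to \{1,\ldots,n\}$.
An edge $p \lessdot q$ is \emph{weak} if $\omega(p) < \omega(q)$ and \emph{strict} otherwise.

\begin{definition}
A \emph{$(P,\omega)$-partition} is a map $\sigma: P \to \Z_{>0}$ such that
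\begin{enumerate}[label = (\arabic*)]
\item $\sigma(p) \le \sigma(q)$ for every weak edge $p \lessdot q$, and
\item $\sigma(p) < \sigma(q)$ for every strict edge $p \lessdot q$.
\end{enumerate}
Its \emph{weight} is $x^\sigma := \prod_{p \in P} x_{\sigma(p)}$.
We set $K_{(P,\omega)} := \sum_\sigma x^\sigma$, where the sum is over all $(P,\omega)$-partitions.
\end{definition}

From now on, we suppress the labeling and speak of $P$-partitions and of $K_P$.
We write $P \sim Q$ if $K_P = K_Q$.
If the Hasse diagram is a tree, then every assignment of types to its edges comes from a labeling, since every orientation of a tree is acyclic.
An $n$-element chain with only weak edges has generating function
\[
h_n := \sum_{i_1 \le \cdots \le i_n} x_{i_1} \cdots x_{i_n}.
\]

\subsection{Series-parallel posets and prime posets}

Let $P \sqcup Q$ denote the disjoint union of posets $P$ and $Q$.
Let $P \oplus Q$ denote their ordinal sum, in which every element of $P$ lies below every element of $Q$.
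A poset is \emph{series-parallel} if it is empty or can be built from one-element posets by these two operations.
A labeled poset is series-parallel if its underlying poset is.

A poset is a \emph{rooted forest} if each of its elements covers at most one element.
A connected rooted forest is a \emph{rooted tree}.
A rooted tree is the ordinal sum of its least element and a smaller rooted forest, so rooted forests are series-parallel.

By an $N$ in a poset we mean four elements $a,b,c,d$ whose only strict relations are
\[
a < c, \qquad b < c, \qquad b < d.
\]
An $N$ is neither a disjoint union nor an ordinal sum of two nonempty posets.
On the other hand, induced subposets of series-parallel posets are series-parallel, by induction on the construction.
This gives the well-known fact that \emph{a series-parallel poset contains no $N$}.

A subset $M$ of a poset $P$ is \emph{autonomous} if each element of $P \setminus M$ lies above all of $M$, lies below all of $M$, or is incomparable to all of $M$.
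We say that $P$ is \emph{prime} if $|P| \ge 3$ and $P$ is its only autonomous subset with at least two elements.
Both parts of a disjoint union or of an ordinal sum are autonomous.
Hence no induced subposet of a series-parallel poset is prime.

\section{Rooted products and the question of Liu and Weselcouch}\label{sec: rooted}

Throughout this section, $R$ denotes a labeled poset with a least element $\rho$.

\begin{definition}
Let $A$ be a labeled poset.
The \emph{rooted product} $A[R]$ is the set $A \times R$, ordered so that $(a,r) \le (b,s)$ if and only if
\begin{equation}\label{eq: order}
(a = b \text{ and } r \le s) \quad \text{or} \quad (a < b \text{ and } r = \rho).
\end{equation}
We label $A[R]$ according to the lexicographic order on pairs of labels.
\end{definition}

The edges of $A[R]$ are of two kinds.
For $a \in A$ and an edge $r \lessdot s$ of $R$, there is an edge $(a,r) \lessdot (a,s)$.
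For an edge $a \lessdot b$ of $A$, there is an edge $(a,\rho) \lessdot (b,\rho)$.
Each has the same type as the edge from which it comes.

For $i \ge 1$, set
\[
y_i := \sum_{\sigma(\rho) = i} x^\sigma,
\]
where $\sigma$ runs over $R$-partitions.
Since $x_i$ divides $y_i$, we may substitute $y_1, y_2, \ldots$ for the variables of any formal power series.

\begin{lemma}\label{lem: substitution}
For every labeled poset $A$, we have
\[
K_{A[R]} = K_A(y_1, y_2, \ldots).
\]
In particular, $A \sim A'$ implies $A[R] \sim A'[R]$.
\end{lemma}

\begin{proof}
Let $\sigma: A \times R \to \Z_{>0}$ be a map, and define $\tau(a) := \sigma(a,\rho)$.
By the description of the edges, $\sigma$ is an $A[R]$-partition if and only if $\tau$ is an $A$-partition and $\sigma(a,\,\cdot\,)$ is an $R$-partition for every $a \in A$.
Once $\tau$ is fixed, the maps $\sigma(a,\,\cdot\,)$ can be chosen independently.
Their total weight is $\prod_{a \in A} y_{\tau(a)}$.
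Summing over $\tau$ gives the formula.
\end{proof}

\begin{lemma}\label{lem: criterion}
Suppose that $R$ is a rooted tree with at least two elements.
For a labeled poset $A$, the following are equivalent.
\begin{enumerate}[label = {\rm (\alph*)}]
\item $A$ is a rooted forest.
\item $A[R]$ is a rooted forest.
\item $A[R]$ is series-parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $(a,\rho)$ covers as many elements as $a$ does in $A$.
For $r \ne \rho$, the element $(a,r)$ covers exactly one element.
Thus (a) implies (b), and we have already seen that (b) implies (c).

Suppose that (a) fails.
Then some $c \in A$ covers two distinct elements $a$ and $b$, which must be incomparable.
Choose $r \in R \setminus \{\rho\}$.
By~\eqref{eq: order}, the only strict relations among $(a,\rho)$, $(b,\rho)$, $(c,\rho)$, and $(b,r)$ are
\begin{equation}\label{eq: N}
(a,\rho) < (c,\rho), \qquad (b,\rho) < (c,\rho), \qquad (b,\rho) < (b,r).
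\end{equation}
So $A[R]$ contains an $N$, and (c) fails.
\end{proof}

The two lemmas turn any equality between a rooted forest and a poset that is not a rooted forest into a counterexample to the question of Liu and Weselcouch.
This is so even when both of the original posets are series-parallel.
We first use the equality between a hook and its rotation.

For $m \ge 1$, take a chain $c_0 \lessdot c_1 \lessdot \cdots \lessdot c_m$ of weak edges and one further element $d$.
Let $H_m$ be obtained by adding the strict edge $c_0 \lessdot d$.
Let $H_m^*$ be obtained by adding the strict edge $d \lessdot c_m$ instead.
Let $C$ be the two-element chain with a weak edge.

We are now in a position to prove our main result.

\begin{theorem}\label{thm: main}
Let $m \ge 1$, $P := H_m[C]$, and $Q := H_m^*[C]$.
These labeled posets have $2m+4$ elements, and the following hold.
\begin{enumerate}[label = {\rm (\alph*)}]
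\item $K_P = K_Q$.
\item $P$ is a rooted tree, whereas $Q$ is not series-parallel.
\item $Q$ has a prime induced subposet with $2m+3$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The maps $\sigma$ from $\{c_0, \ldots, c_m, d\}$ to $\Z_{>0}$ with $\sigma(c_0) \le \cdots \le \sigma(c_m)$ have total weight $h_{m+1}h_1$.
Such a map fails to be an $H_m$-partition exactly when $\sigma(d) \le \sigma(c_0)$.
It fails to be an $H_m^*$-partition exactly when $\sigma(c_m) \le \sigma(d)$.
In either case, the excluded maps have total weight $h_{m+2}$.
Hence
\[
K_{H_m} = h_{m+1}h_1 - h_{m+2} = K_{H_m^*},
\]
and Lemma~\ref{lem: substitution} applies.

(b) The poset $H_m$ is a rooted tree, while $c_m$ covers two elements of $H_m^*$.
Since $P$ is connected, the assertion follows from Lemma~\ref{lem: criterion}.

(c) For $a \in H_m^*$, denote the two elements of $\{a\} \times C$ by $a < a'$.
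Set
\[
Q^\circ := Q \setminus \{c_m'\} \quad \text{and} \quad \Gamma := \{c_i, c_i' \mid 0 \le i < m\},
\]
so that $Q^\circ = \Gamma \cup \{c_m, d, d'\}$.
Let $M$ be an autonomous subset of $Q^\circ$ with $|M| \ge 2$.
An element that is comparable to one element of $M$ and incomparable to another must lie in $M$.
For $0 \le i,j < m$, this gives the following implications.
\begin{enumerate}[label = {\rm (\roman*)}]
\item If $c_i, c_j \in M$ and $i < j$, then $c_i' \in M$.
\item If $c_i', c_j' \in M$ and $i < j$, then $c_j \in M$.
\item If $c_i, c_j' \in M$, then $c_m \in M$.
\item If $M$ meets both $\Gamma$ and $\{c_m, d'\}$, then $d \in M$.
\item If $d \in M$ and $M$ meets $\Gamma \cup \{c_m\}$, then $d' \in M$.
\item If $d, d' \in M$, then $c_m \in M$.
\end{enumerate}

We claim that $c_m, d' \in M$. There are two cases.
\smallskip

{\it Case 1: $d \in M$.}
Since $|M| \ge 2$, we have $d' \in M$ by (v). Then $c_m \in M$ by (vi).
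\smallskip

{\it Case 2: $d \notin M$.}
By (iv), either $M \subseteq \Gamma$ or $M \subseteq \{c_m, d'\}$.
In the former situation, (i) and (ii) show that $M$ contains some $c_i$ and some $c_j'$.
Then (iii) gives $c_m \in M$, a contradiction.
Thus $M = \{c_m, d'\}$.
\smallskip

This proves the claim.
Now let $0 \le i < m$.
The element $c_i$ lies below $c_m$ and is incomparable to $d'$, so $c_i \in M$.
The element $c_i'$ lies above $c_i$ and is incomparable to $d'$, so $c_i' \in M$.
Finally, $d \in M$ by (iv).
Therefore $M = Q^\circ$, and $Q^\circ$ is prime.
\end{proof}

\begin{example}
For $m = 1$, we obtain the following labeled posets. Strict edges are drawn double.
\[
P =
\begin{tikzpicture}[baseline=0.9cm, every node/.style={circle, draw, inner sep=1.5pt}]
\node (a3) at (0,0) {\small $3$};
\node (a1) at (-1,1) {\small $1$};
\node (a4) at (0,1) {\small $4$};
\node (a5) at (1,1) {\small $5$};
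\node (a2) at (-1,2) {\small $2$};
\node (a6) at (1,2) {\small $6$};
\draw[double distance=2pt] (a3) -- (a1);
\draw (a3) -- (a4) (a3) -- (a5) (a1) -- (a2) (a5) -- (a6);
\end{tikzpicture}
\qquad\qquad
Q =
\begin{tikzpicture}[baseline=0.9cm, every node/.style={circle, draw, inner sep=1.5pt}]
\node (b1) at (-0.7,0) {\small $1$};
\node (b5) at (0.7,0) {\small $5$};
\node (b2) at (-1.4,1) {\small $2$};
\node (b3) at (0,1) {\small $3$};
\node (b6) at (1.4,1) {\small $6$};
\node (b4) at (0,2) {\small $4$};
\draw[double distance=2pt] (b5) -- (b3);
\draw (b1) -- (b3) (b1) -- (b2) (b5) -- (b6) (b3) -- (b4);
\end{tikzpicture}
\]
The elements $1,5,3,6$ of $Q$ form an $N$.
With $y_i = x_i(x_i + x_{i+1} + \cdots)$, we have
\[
K_P = \sum_{i \le j,\ i < k} y_i y_j y_k = \sum_{i \le j,\ k < j} y_i y_j y_k = K_Q.
\]
\end{example}

\begin{remark}
The posets in Theorem~\ref{thm: main} have exactly one strict edge, which is the least possible number.
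Indeed, suppose that $P$ is series-parallel with no strict edge and that $Q \sim P$.
Then $Q$ has no strict edge by~\cite[Section 3]{MW}.
The theorem of Liu and Weselcouch quoted in the introduction then shows that $Q$ is isomorphic to $P$.
\end{remark}

\section{Sorting two isomorphic branches}\label{sec: sorting}

The purpose of this section is to give a local operation that preserves the generating function but destroys the property of being a rooted forest.

Let $X$ be a labeled poset and $v$ a maximal element of $X$.
Let $B$ be a labeled poset, possibly empty.
Denote by $\hB$ the result of adjoining a least element to $B$, joined by weak edges to the minimal elements of $B$.

\begin{definition}\label{def: YZ}\hfill
\begin{enumerate}[label = {\rm (\alph*)}]
\item Take two copies of $\hB$, with least elements $r_1$ and $r_2$ and remaining parts $B_1$ and $B_2$.
Let $Y(X,v,B)$ be obtained from $X$ and these copies by adding the weak edge $v \lessdot r_1$ and the strict edge $v \lessdot r_2$.
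\item Let $Z(X,v,B)$ be obtained from $X$ as follows.
\begin{enumerate}[label = {\it Step \arabic*.}, leftmargin = 4em]
\item Replace $v$ by two incomparable elements $v_1$ and $v_2$.
Replace each edge $u \lessdot v$ by edges $u \lessdot v_1$ and $u \lessdot v_2$ of the same type.
\item Add a copy $B_-$ of $B$, with weak edges from both $v_1$ and $v_2$ to each of its minimal elements.
\item Add a copy of $\hB$, with least element $t$ and remaining part $B_+$.
Add the weak edge $v_1 \lessdot t$ and the strict edge $v_2 \lessdot t$.
\end{enumerate}
\end{enumerate}
\end{definition}

These edge types do come from labelings.
To see this, list the elements of $X$ in increasing order of labels.
Replace $v$ in the list by $r_2, v, r_1$ in case (a), and by $v_1, t, v_2$ in case (b).
Then append the two copies of $B$, each in its own label order.
Labeling each element by its position in the list gives the required types.

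\begin{theorem}\label{thm: sorting}
With the above notation, $Y(X,v,B) \sim Z(X,v,B)$.
\end{theorem}

\begin{proof}
Write $Y := Y(X,v,B)$ and $Z := Z(X,v,B)$.
We construct a weight-preserving bijection from $Y$-partitions to $Z$-partitions that leaves the values on $X \setminus \{v\}$ unchanged.

Fix a partition of $X \setminus \{v\}$.
Since $v$ is maximal, the edges below $v$ impose a single condition of the form $\sigma(v) \ge \ell$.
Here $\ell = 1$ if there are no such edges.
For a $B$-partition $\beta$, write $\beta \ge j$ if all values of $\beta$ are at least $j$.

The extensions of the fixed partition to $Y$ are the tuples $(i, j_1, j_2; \beta_1, \beta_2)$ of values on $v, r_1, r_2, B_1, B_2$ such that
\begin{equation}\label{eq: Y}
\ell \le i, \qquad i \le j_1, \qquad i < j_2, \qquad \beta_1 \ge j_1, \qquad \beta_2 \ge j_2.
\end{equation}
Its extensions to $Z$ are the tuples $(i_1, i_2, j; \beta_-, \beta_+)$ of values on $v_1, v_2, t, B_-, B_+$ such that
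\begin{equation}\label{eq: Z}
\begin{gathered}
\ell \le \min(i_1,i_2), \qquad i_1 \le j, \qquad i_2 < j, \\
\beta_- \ge \max(i_1,i_2), \qquad \beta_+ \ge j.
\end{gathered}
\end{equation}
We divide the tuples in~\eqref{eq: Y} into two cases.
\smallskip

{\it Case 1: $j_1 < j_2$.}
Here~\eqref{eq: Y} reads $\ell \le i \le j_1 < j_2$, $\beta_1 \ge j_1$, and $\beta_2 \ge j_2$.
Set
\[
(i_1, i_2, j; \beta_-, \beta_+) := (i, j_1, j_2; \beta_1, \beta_2).
\]
This is a bijection onto the tuples with $\ell \le i_1 \le i_2 < j$, $\beta_- \ge i_2$, and $\beta_+ \ge j$.
These are exactly the solutions of~\eqref{eq: Z} with $i_1 \le i_2$.
\smallskip

{\it Case 2: $j_2 \le j_1$.}
Here~\eqref{eq: Y} reads $\ell \le i < j_2 \le j_1$, $\beta_1 \ge j_1$, and $\beta_2 \ge j_2$.
We exchange the two branches and set
\[
(i_1, i_2, j; \beta_-, \beta_+) := (j_2, i, j_1; \beta_2, \beta_1).
\]
This is a bijection onto the tuples with $\ell \le i_2 < i_1 \le j$, $\beta_- \ge i_1$, and $\beta_+ \ge j$.
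These are exactly the solutions of~\eqref{eq: Z} with $i_2 < i_1$.
\smallskip

Both maps only rearrange the values, so they preserve the weight.
\end{proof}

\begin{example}
Let $X = \{v\}$.
\begin{enumerate}[label = {\rm (\alph*)}]
\item If $B$ is empty, then Theorem~\ref{thm: sorting} says that $H_1 \sim H_1^*$.
McNamara and Ward~\cite{MW} use this equality as a building block for larger ones.
\item If $B$ has one element, then $Y$ and $Z$ can be labeled so that their edges are
\[
2 \lessdot 1,\ \ 2 \lessdot 3,\ \ 1 \lessdot 4,\ \ 3 \lessdot 5
\]
and
\[
1 \lessdot 4,\ \ 3 \lessdot 4,\ \ 1 \lessdot 2,\ \ 3 \lessdot 2,\ \ 2 \lessdot 5,
\]
respectively. This is the pair in the first figure of~\cite{MW}.
\end{enumerate}
\end{example}

Since the operation is local, it can be applied independently at many places of one tree.

\begin{corollary}\label{cor: exponential}
Let $k \ge 1$.
There are connected labeled posets $P_J$ with $8k$ elements, indexed by the subsets $J$ of $\{1, \ldots, k\}$, with the following properties.
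\begin{enumerate}[label = {\rm (\alph*)}]
\item All of the $P_J$ have the same generating function.
\item Their underlying posets are pairwise nonisomorphic.
\item $P_\emptyset$ is a rooted tree.
\item Every series-parallel induced subposet of $P_J$ omits at least $|J|$ elements.
\end{enumerate}
In particular, $P_J$ is series-parallel if and only if $J = \emptyset$.
\end{corollary}

\begin{proof}
Start with a chain $u_1 \lessdot \cdots \lessdot u_k$ of weak edges.
For $i \notin J$, add three elements $v_i, p_i, q_i$, the weak edges $u_i \lessdot v_i \lessdot p_i$, and the strict edge $v_i \lessdot q_i$.
For $i \in J$, add three elements $a_i, b_i, t_i$, the weak edges $u_i \lessdot a_i \lessdot t_i$ and $u_i \lessdot b_i$, and the strict edge $b_i \lessdot t_i$.
Call the result $T_J$.

The poset $T_\emptyset$ is a labeled rooted tree.
For $i \notin J$ and $X := T_J \setminus \{p_i, q_i\}$, we have
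\[
T_J = Y(X, v_i, \emptyset) \quad \text{and} \quad T_{J \cup \{i\}} = Z(X, v_i, \emptyset).
\]
By Theorem~\ref{thm: sorting} and induction on $|J|$, each $T_J$ is a labeled poset with $T_J \sim T_\emptyset$.
Set $P_J := T_J[C]$.
This poset is connected and has $8k$ elements.
Assertion (a) follows from Lemma~\ref{lem: substitution}, and (c) follows from Lemma~\ref{lem: criterion}.

Let $\rho < r$ be the elements of $C$.
The elements of $P_J$ that cover two elements are precisely the $(t_i, \rho)$ with $i \in J$.
Exactly $i+2$ elements lie strictly below $(t_i,\rho)$.
Hence the underlying poset of $P_J$ determines $J$, which proves (b).

For each $i \in J$, the elements $(a_i,\rho)$, $(b_i,\rho)$, $(t_i,\rho)$, and $(b_i,r)$ form an $N$, as in~\eqref{eq: N}.
These $|J|$ sets are pairwise disjoint, and a series-parallel induced subposet must omit an element from each of them.
This proves (d).
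\end{proof}

\end{document}
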